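\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{Involutions on $S^4$ that fix a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle, Chen and Conway proved that a locally linear involution of $S^4$ whose fixed-point set is a circle is conjugate to a linear involution, assuming that the circle has an equivariant tubular neighborhood.
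This paper gives a short proof of their theorem, consisting of one application of the $5$-dimensional $s$-cobordism theorem and a Mazur swindle.
In a separate argument, we also show that the tubular neighborhood always exists, so that the assumption can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Locally linear involutions of $S^4$ are naturally sorted by the dimension of their fixed-point sets; we refer to~\cite{Edmonds} for the wider context.
The free case was settled by Hambleton-Kreck-Teichner~\cite{HKT}, and actions with isolated fixed points were studied by Kwasik and Schultz~\cite{KS88,KS90}.
A fixed $2$-sphere can be knotted~\cite{Giffen,Gordon}, and Freedman's work~\cite{Freedman} realizes every integer homology $3$-sphere as a fixed-point set.
The case of a circle was taken up by Boyle, Chen and Conway.
The purpose of this paper is to give a short proof of their main result~\cite[Theorem~1.1]{BCC}.

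\begin{theorem}[Boyle-Chen-Conway]
\label{thm:Main}
Let $\tau$ be a locally linear involution of $S^4$ whose fixed-point set is a circle $F$.
If $F$ has an equivariant tubular neighborhood, then $\tau$ is topologically conjugate to the standard linear involution.
\end{theorem}

By the \emph{standard linear involution} we mean the one-point compactification of the involution $(x,y)\mapsto(x,-y)$ of $\R\times\R^3$.

\subsection{Outline of the proof}

Write $X$ for the orbit space of the exterior of $F$.
This $4$-manifold is homotopy equivalent to $\R P^2$ and has boundary $S^1\times\R P^2$.
The proof in~\cite{BCC} shows that $X$ is determined by its Kirby-Siebenmann invariant.
That step uses Kreck's modified surgery~\cite{Kreck}, a $\operatorname{Pin}$ bordism group, a computation in an $\ell$-monoid from~\cite{HKT}, and the $s$-cobordism theorem.
When the invariant is nonzero, the authors pass to a double, for which it vanishes, and conclude by proving an equivariant Schoenflies theorem.

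Of these tools, we keep only the $s$-cobordism theorem and the idea of doubling.
There are two steps.
\begin{itemize}
\item The double of $X$ along part of its boundary is homeomorphic to $D^2\times\R P^2$ rel.\ boundary.
No invariant needs to be computed, because $X\times I$ is already an $h$-cobordism between these two manifolds.
\item Thus $X$ cancels against its mirror image.
Line up infinitely many alternating copies of $X$ and its mirror image, converging to a point of $F$.
Cancelling them in pairs in the two possible ways produces the conjugacy.
\end{itemize}

Both devices are classical.
Studying a double as the boundary of a product with an interval is familiar from~\cite{Mazur61}.
The infinite cancellation is due to Mazur~\cite{Mazur59} and was applied to invertible cobordisms by Stallings~\cite{Stallings}; see also~\cite[Section~3]{HJ}.
The use of $h$-cobordisms to study actions on $S^4$ goes back at least to~\cite{KS88,KS90}.
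Our argument does not recover the classification of the manifolds $X$ or the nonuniqueness of tubular neighborhoods, both of which are also proved in~\cite{BCC}.

\subsection{Removing the hypothesis}

Boyle, Chen and Conway ask whether a fixed circle in an orientable $4$-manifold must have an equivariant tubular neighborhood~\cite[Question~1.10(1)]{BCC}.
A second application of the $s$-cobordism theorem answers this question for $S^4$.

\begin{theorem}
\label{thm:Tube}
If the fixed-point set of a locally linear involution of $S^4$ is a circle, then this circle has an equivariant tubular neighborhood.
\end{theorem}

Theorem~\ref{thm:Tube} plays no role in the proof of Theorem~\ref{thm:Main}.
Together, the two theorems remove the one extra assumption from the classification of involutions on $S^4$ in~\cite[Theorem~1.6]{BCC}.

\begin{corollary}
Every locally linear involution of $S^4$ whose fixed-point set is a circle is topologically conjugate to the standard linear involution.
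\end{corollary}

We do not address the question for other $4$-manifolds.

\subsection*{Organization}
Section~\ref{sec:Background} states the $s$-cobordism theorem and determines the homotopy type of the complement of the fixed circle.
Section~\ref{sec:Main} proves Theorem~\ref{thm:Main}, and Section~\ref{sec:Tube} proves Theorem~\ref{thm:Tube}.

\subsection*{Conventions}
Manifolds are topological and need not be compact or orientable.
We set $I:=[0,1]$ and $P:=\R P^2$.
Throughout, $\Sigma$ denotes $S^4$ endowed with a locally linear involution $\tau$ whose fixed-point set $F$ is a circle.
The involution on $\R^3$, $D^3$ and $S^2$ is always $-\id$.

\section{Background}
\label{sec:Background}

\subsection{The $s$-cobordism theorem}

The only result from $4$-manifold topology that we use is the following case of~\cite[Theorem~7.1A]{FQ}.

\begin{theorem}[Freedman-Quinn]
\label{thm:sCob}
Let $W$ be a compact connected $5$-manifold with
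$$\partial W=M_0\cup(\partial M_0\times I)\cup M_1,$$
where $\partial M_0\times\{i\}$ is identified with $\partial M_i$, and suppose that both inclusions $M_i\to W$ are homotopy equivalences.
If $\pi_1(W)$ is good and $\Wh(\pi_1(W))=0$, then there is a homeomorphism $M_0\times I\to W$ that is the identity on $M_0\times\{0\}$ and on $\partial M_0\times I$.
\end{theorem}

Finitely generated abelian groups are good~\cite{FQ,FT}, and $\Wh(\Z/2)=0$~\cite{Higman}.
Letting a collar of $\partial M_0$ in $M_0$ play the role of $\partial M_0\times I$, we obtain the statement needed for Theorem~\ref{thm:Main}.

\begin{corollary}
\label{cor:sCob}
Let $W$ be a compact connected $5$-manifold with $\pi_1(W)\cong\Z/2$ whose boundary is the union of two $4$-manifolds $M_0,M_1$ along their common boundary.
If both inclusions $M_i\to W$ are homotopy equivalences, then there is a homeomorphism $M_0\to M_1$ that is the identity on the boundary.
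\end{corollary}

\subsection{The complement of the fixed circle}

Endow $V:=\R\times\R^3$ with the involution $(x,y)\mapsto(x,-y)$.
A \emph{chart} is an equivariant open embedding $\phi\colon V\to\Sigma$, and its \emph{center} is $\phi(0)$.
Local linearity says that every point of $F$ is the center of a chart, whose image can be taken arbitrarily small.

\begin{lemma}
\label{lem:Complement}
If $U$ is the image of a chart and $U\cap F=F-\{p\}$ for some $p\in F$, then the inclusion $U-F\to\Sigma-F$ is a homotopy equivalence.
In particular, $\Sigma-F\simeq S^2$.
\end{lemma}
\begin{proof}
The contractible space $\Sigma-\{p\}$ is the union of the open set $\Sigma-F$ and the contractible open set $U$.
These intersect in $U-F\simeq S^2$.
By Mayer-Vietoris the inclusion is a homology isomorphism, and by van Kampen $\Sigma-F$ is simply-connected.
Whitehead's theorem now applies.
\end{proof}

\section{Linearity of the involution}
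\label{sec:Main}

This section proves Theorem~\ref{thm:Main}, so we assume that $F$ has an equivariant tubular neighborhood.
This neighborhood is a rank $3$ vector bundle over a circle.
It is orientable, being open in $S^4$, and is therefore trivial.
On each fiber $\tau$ is a linear involution that fixes only the origin, so it equals $-\id$.
Parametrizing $F$ by the boundary of the square $Q_0:=[-1,1]^2$, we may thus identify the neighborhood equivariantly with $\partial Q_0\times\R^3$.
Set
$$E:=\Sigma-(\partial Q_0\times\Int D^3)\quad\text{and}\quad X_0:=E/\tau.$$
Then $X_0$ is a compact $4$-manifold with $\partial X_0=\partial Q_0\times P$.

\begin{lemma}
\label{lem:Fiber}
For $z\in\partial Q_0$, the inclusion $\{z\}\times P\to X_0$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Pick $p\in\partial Q_0-\{z\}$ and apply Lemma~\ref{lem:Complement} to $U=(\partial Q_0-\{p\})\times\R^3$.
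Since $E$ is a deformation retract of $\Sigma-F$, the inclusion $\{z\}\times S^2\to E$ is a homotopy equivalence.
Hence the induced map of orbit spaces is an isomorphism on $\pi_1\cong\Z/2$ and on all higher homotopy groups.
\end{proof}

\subsection{Cancelling a mirror pair}

We arrange copies of $X_0$ along a ray in the plane, each one the mirror image of its predecessor.

\begin{construction}
For $n\geq0$, consider the square and the rectangle
$$Q_n:=[4n-1,4n+1]\times[-1,1],\qquad R_n:=[4n-1,4n+5]\times[-1,1].$$
Thus $R_n$ consists of $Q_n$, $Q_{n+1}$ and the square $B_n$ between them.
Inductively, let $X_{n+1}$ be a copy of $X_n$ whose boundary is identified with $\partial Q_{n+1}\times P$ by using $\id_P$ and the reflection of $R_n$ in its vertical axis of symmetry.
Gluing along the common sides of the squares gives a manifold
$$Y_n:=X_n\cup(B_n\times P)\cup X_{n+1}\quad\text{with}\quad\partial Y_n=\partial R_n\times P.$$
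\end{construction}

\begin{proposition}
\label{prop:Cancel}
There is a homeomorphism $Y_n\to R_n\times P$ that is the identity on the boundary.
\end{proposition}
\begin{proof}
Let $e$ be the right side of $Q_n$ and let $J$ be the union of the other three sides.
The boundary of $W:=X_n\times I$ is the union of
$$M_0:=J\times P\times I\quad\text{and}\quad M_1:=(X_n\times\{0\})\cup(e\times P\times I)\cup(X_n\times\{1\}).$$
Lemma~\ref{lem:Fiber} implies that $X_n$ deformation retracts onto $e\times P$.
It follows that $M_0$, $M_1$ and $W$ all deformation retract onto $\{z\}\times P\times\{0\}$, where $z$ is an endpoint of $e$.
By Corollary~\ref{cor:sCob}, $M_0$ and $M_1$ are homeomorphic rel.\ boundary.

Identifying $e\times I$ with $B_n$ identifies $M_1$ with $Y_n$.
On the boundary, this identification has the form $\beta\times\id_P$ for a homeomorphism of circles $\beta\colon\partial(J\times I)\to\partial R_n$.
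Extending $\beta$ over the disk $J\times I$ identifies $M_0$ with $R_n\times P$ compatibly, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By stereographic projection, the standard linear involution is the map $(z,y)\mapsto(z,-y)$ on the unit sphere $S\subset\R^2\times\R^3$.
Write $F_0$ for its fixed circle.
Radial projection from the origin of $\R^2\times\R^3$ gives equivariant identifications
$$S-F_0=\R^2\times S^2\quad\text{and}\quad S=(Q_0\times S^2)\cup(\partial Q_0\times D^3).$$
We may therefore regard $\Sigma$ as the result of replacing $Q_0\times S^2\subset S$ by $E$; in particular $F=F_0$.
Accordingly, $A:=(\Sigma-F)/\tau$ is the result of replacing $Q_0\times P\subset\R^2\times P$ by $X_0$.

Let $A_\infty$ be obtained from $\R^2\times P$ by replacing $Q_n\times P$ by $X_n$ for every $n\geq0$.
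Applying Proposition~\ref{prop:Cancel} over the disjoint rectangles $R_0,R_2,R_4,\ldots$ gives a homeomorphism $A_\infty\to\R^2\times P$.
Applying it over $R_1,R_3,R_5,\ldots$ instead gives a homeomorphism $A_\infty\to A$.
All of these rectangles lie in the half-strip $H:=[-1,\infty)\times[-1,1]$, so we obtain a homeomorphism
$$h\colon A\to\R^2\times P$$
that is the identity on $(\R^2-H)\times P$.
Lift $h$ to the universal covers, which are double covers, to get an equivariant homeomorphism $\widetilde h\colon\Sigma-F\to S-F_0$.
As $(\R^2-H)\times S^2$ is connected, we can choose the lift to be the identity on this set.

The closure of $H\times S^2$ in $S$ meets $F_0$ in the single point $p:=((1,0),0)$.
Hence every point of $F-\{p\}$ has a neighborhood, common to $\Sigma$ and $S$, on which $\widetilde h$ is the identity wherever it is defined.
Extending by the identity on $F-\{p\}$ thus gives an equivariant homeomorphism $\Sigma-\{p\}\to S-\{p\}$.
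Its one-point compactification is an equivariant homeomorphism $\Sigma\to S$.
\end{proof}

\begin{remark}
The manifold $X_0$ is itself a $4$-dimensional $s$-cobordism from $I\times P$ to $I\times P$, of the kind considered by Matumoto and Siebenmann~\cite{MS}.
It need not be a product~\cite[Theorem~7.5]{BCC}, so one cannot in general make the conjugacy the identity near all of $F$.
The swindle confines this failure to the point $p$.
\end{remark}

\section{Existence of equivariant tubular neighborhoods}
\label{sec:Tube}

This section proves Theorem~\ref{thm:Tube}, and we no longer assume that $F$ has a tubular neighborhood.
We first cover $F$ by two charts in which one and the same homeomorphism $f$ is a dilation.
We then find a compact $h$-cobordism in the mapping torus of $f$ and use it to match up the charts.
Trading a periodic end for a compact manifold in this way is a form of Siebenmann's wrapping up~\cite{Siebenmann}; see also~\cite[Chapter~17]{HR}.
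Orbit spaces of basins are likewise a standard tool in Morse-Smale dynamics; see e.g.~\cite{BG}.

\subsection{Two charts}

Fix distinct points $p_-,p_+\in F$ and set $F^*:=F-\{p_-,p_+\}$.

\begin{lemma}
\label{lem:Charts}
There are an equivariant homeomorphism $f\colon\Sigma\to\Sigma$ and charts $\phi_\pm$, with centers $p_\pm$ and images $U_\pm$, such that $U_\pm\cap F=F-\{p_\mp\}$ and, for all $v\in V$,
$$f(\phi_-(v))=\phi_-(2v)\quad\text{and}\quad f(\phi_+(v))=\phi_+(v/2).$$
\end{lemma}
\begin{proof}
Orient both arcs of $F^*$ from $p_-$ to $p_+$.
Call an equivariant homeomorphism of $\Sigma$ a \emph{push} if it fixes $p_\pm$, preserves both arcs, and moves no point of $F^*$ backward.
Choose charts $\psi_\pm$ with centers $p_\pm$ and disjoint images.
Let $f_0$ be a push that is radial and compactly supported in these charts, and that is multiplication by $2$ near $p_-$ and by $1/2$ near $p_+$.

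The points of $F^*$ fixed by $f_0$ form a compact set.
Each of them is the center of a chart that misses $p_\pm$.
In this chart, for the appropriate sign, the formula
$$(x,y)\mapsto\left(x\pm\tfrac12\max\{0,1-|x|-|y|\},\,y\right)$$
defines a push that moves the center and is the identity near $p_\pm$.
Composing $f_0$ with finitely many of these gives a push $f$ that agrees with $f_0$ near $p_\pm$ and fixes no point of $F^*$.
Consequently $f^n(z)\to p_\pm$ as $n\to\pm\infty$ for every $z\in F^*$.

Define
$$\phi_-(v):=f^n(\psi_-(2^{-n}v))\quad\text{and}\quad\phi_+(v):=f^{-n}(\psi_+(2^{-n}v))\qquad\text{for } n\gg0.$$
On any bounded subset of $V$ these expressions are independent of $n$ once $n$ is large, so they define charts satisfying the required equations.
The image $U_\pm$ consists of the points $z$ with $f^n(z)\to p_\pm$ as $n\to\pm\infty$, and hence $U_\pm\cap F=F-\{p_\mp\}$.
\end{proof}

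\begin{construction}
\label{cons:Tube}
Consider the double cone $C:=\{(x,y)\in V\mid x\neq0,\ |y|\leq|x|\}$.
Since $F^*\subset U_+$, after rescaling the $y$-coordinate of $\phi_-$ we can assume that the compact set $K:=\phi_-(C\cap\{1\leq|x|\leq2\})$ lies in $U_+$.
Then
$$T:=\phi_-(C)=\bigcup_{n\in\Z}f^n(K)\cong F^*\times D^3$$
lies in $U_-\cap U_+$.
It is closed in $\Sigma-\{p_-,p_+\}$ because $f^n(K)$ converges to $p_\pm$ as $n\to\pm\infty$.
Set
$$Z:=\Sigma-(\{p_-,p_+\}\cup\Int T)\quad\text{and}\quad Z_\pm:=Z\cap U_\pm.$$
These three $4$-manifolds have the same boundary $\partial T$, and they are invariant under $f$ and $\tau$.
Pushing radially outward in the fibers of $T$ deformation retracts $\Sigma-F$ onto $Z$ and $U_\pm-F$ onto $Z_\pm$.
By Lemma~\ref{lem:Complement}, $Z$ is simply-connected and the inclusions $Z_\pm\to Z$ are homotopy equivalences.
\end{construction}

\subsection{A compact $h$-cobordism}

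We will apply Theorem~\ref{thm:sCob} with the good group $G:=\Z\times\Z/2$.
The Bass-Heller-Swan formula~\cite[Chapter~XII]{Bass} gives
$$\Wh(G)\cong\Wh(\Z/2)\oplus\widetilde K_0(\Z[\Z/2])\oplus NK_1(\Z[\Z/2])^{\oplus2}.$$
The three groups on the right vanish by~\cite{Higman},~\cite{Rim} and~\cite{Harmon} respectively, so $\Wh(G)=0$.

\begin{proposition}
\label{prop:Match}
There is a homeomorphism $g\colon Z_-\to Z_+$ that commutes with $f$ and $\tau$ and is the identity on $\partial T$.
\end{proposition}
\begin{proof}
Define $r_\pm\colon\Sigma\to[0,\infty]$ to be $|\phi_\pm^{-1}|$ on $U_\pm$ and $\infty$ elsewhere.
These functions are continuous, because the sets $\{r_\pm<c\}$ are open and the sets $\{r_\pm\leq c\}$ are compact for finite $c$.
Rescaling the charts by a constant, which does not change $T$, we arrange that $\{r_-\leq2\}$ and $\{r_+\leq2\}$ are disjoint.
Consider the $\tau$-invariant functions
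$$a:=-\log_2r_-\colon Z\to[-\infty,\infty)\quad\text{and}\quad b:=\log_2r_+\colon Z\to(-\infty,\infty].$$
They are finite exactly on $Z_-$ and $Z_+$ respectively, and they satisfy $a\circ f=a-1$ and $b\circ f=b-1$.
Moreover $a<b$.
This is clear outside $Z_-$, and on $Z_-$ it suffices by periodicity to check it where $1\leq r_-\leq2$; there $a\leq0$ and $b>1$.
It follows that
$$\widetilde W:=\{(z,t)\in Z\times\R\mid a(z)\leq t\leq b(z)\}$$
is a $5$-manifold.
Its boundary consists of the graph of $a|_{Z_-}$, the graph of $b|_{Z_+}$, and the vertical segments over $\partial T$.
We identify these three pieces with $Z_-$, $Z_+$ and $\partial T\times I$, parametrizing the segments affinely.

The projection $\widetilde W\to Z$ is a homotopy equivalence, since it has convex fibers and the continuous section $t=\max\{a,\min\{0,b\}\}$.
By Construction~\ref{cons:Tube}, $\widetilde W$ is simply-connected and the inclusions $Z_\pm\to\widetilde W$ are homotopy equivalences.

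The maps $(z,t)\mapsto(f(z),t-1)$ and $(z,t)\mapsto(\tau(z),t)$ generate a free and properly discontinuous action of $G$ on $\widetilde W$.
Every orbit meets the part of $\widetilde W$ where $0\leq t\leq1$.
This part is compact, as it is closed in the compact set $(Z\cap\{r_-\geq1/2\}\cap\{r_+\geq1\})\times[0,1]$.
Thus $W:=\widetilde W/G$ is a compact $h$-cobordism from $Z_-/G$ to $Z_+/G$, with fundamental group $G$ and with side $(\partial T/G)\times I$.

Lift the product structure provided by Theorem~\ref{thm:sCob} to the homeomorphism $Z_-\times I\to\widetilde W$ that is the identity on $Z_-\times\{0\}$.
By uniqueness of lifts, it is $G$-equivariant and is the identity on $\partial T\times I$.
Its restriction to $Z_-\times\{1\}$ is the required map $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Tube}}

\begin{proof}[Proof of Theorem~\ref{thm:Tube}]
Extend $g$ by the identity on $T$ to a homeomorphism $U_--\{p_-\}\to U_+-\{p_+\}$, and set $\chi:=g\circ\phi_-$ on $V-\{0\}$.
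The map $\chi$ is equivariant, agrees with $\phi_-$ on $C$, and satisfies $\chi(2v)=f(\chi(v))$.
The last equation implies that $\chi(v)\to p_+$ as $|v|\to\infty$.
Setting $\chi(\infty):=p_+$ therefore extends $\chi$ to a continuous injection on $S-\{0\}$, where we now view the linear sphere $S$ as $V\cup\{\infty\}$.

Choose disjoint round open balls $D_0,D_\infty\subset S$ about $0$ and $\infty$ that are small enough for $\phi_-(D_0)$ and $\chi(D_\infty)$ to be disjoint.
The restriction of $\phi_-$ to $D_0\cup\Int C$ and the restriction of $\chi$ to $\Int C\cup D_\infty$ fit together into an equivariant continuous injection
$$\theta\colon D_0\cup\Int C\cup D_\infty\to\Sigma.$$
By invariance of domain, $\theta$ is an open embedding.
Its domain is a neighborhood of the fixed circle $F_0\subset S$, and $\theta(F_0)=F$.
Hence $\theta$ carries a sufficiently thin round tubular neighborhood of $F_0$ to an equivariant tubular neighborhood of $F$.
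\end{proof}

\end{document}
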